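\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathcal E}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname*{res}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title[Tame modules and lozenge tilings]{Tame modules of quantum toroidal $\gl_n$ and lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules of the quantum toroidal $\gl_n$ algebra, and of its shifted versions, on which the Cartan currents are diagonalizable. No integrability or highest weight condition is imposed, and the parameters may be in resonance. Every such module has simple spectrum and a basis labeled by lozenge tilings. The generators act by flips with explicit coefficients. We also show that the $q$-character algorithm gives the correct answer for all these modules, and that a multiple pole is the only obstruction to their existence.
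\end{abstract}
\maketitle

\section{Introduction}
A representation is easiest to work with when a commutative subalgebra separates the vectors of a basis. For quantum affine and quantum toroidal algebras the natural subalgebra is generated by the Cartan currents. A module is called tame, or thin, if these currents are diagonalizable with one-dimensional joint eigenspaces. The eigenvalues are called $\ell$-weights. For the Yangian of $\gl_n$, the finite-dimensional irreducible tame modules were classified in \cite{NT} in terms of skew Young diagrams.

For quantum toroidal $\gl_2$, Jimbo and Mukhin \cite[Theorem 3.5]{JM} construct an irreducible tame module from any connected collection of box configurations which satisfies five assumptions, (A1)--(A5). These are sufficient conditions, to be verified on the whole collection. They ask how many tame modules there are, and observe that the algorithm of \cite{FM} appears to compute the $\ell$-weights of all of them. The following is known in addition.

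\begin{itemize}
\item Many tame modules have been constructed on plane partitions, see \cite{FJMM}, and \cite{GLY}, \cite{NW} for shifted algebras. Resonances of the parameters give further families, see \cite{FFJMM}, \cite{BMRT}.
\item The closest work is that of Freitas and Mukhin \cite{FrM}. For generic parameters, they classify the irreducible tame modules which are locally finite over each $U_q\widehat{\mathfrak{sl}}_2$, and justify the algorithm in that case. (They treat $n\geq3$ and note that $n=1,2$ are similar.) Without local finiteness, they construct a family of modules, conjecture that it contains all totally prime ones, and leave the parameterization of all irreducible tame modules open.
\end{itemize}

\medskip

In this paper we solve the classification problem without any finiteness or highest weight assumption. We allow all $n\ge1$ and all shifts. Of the parameters $q_1,q_2,q_3$ we ask only that they are not roots of unity, that $q_1\ne q_3$ if $n=2$, and that they are distinct if $n=1$. The results are Theorems \ref{main} and \ref{algorithm}.

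\begin{itemize}
\item An irreducible module with diagonalizable Cartan currents is tame, and it is determined by its set of $\ell$-weights.
\item The irreducible tame modules are in bijection with triples $(\Omega,m,\Psi)$ taken up to flips. Here $\Omega$ is a set of vertices in a union of triangular lattices, $m$ is a lozenge tiling of the hexagons centered in $\Omega$, and $\Psi$ is an $\ell$-weight. The triple is subject to three explicit conditions which involve only the single tiling $m$. One formula gives the action in all cases.
\item Start from any $\ell$-weight with simple poles, and prescribe at each pole whether a box is to be added or removed. This occurs in an irreducible tame module if and only if the algorithm never creates a multiple pole.
\end{itemize}

Thus the sufficient conditions of \cite{JM} are replaced by necessary and sufficient ones. Not every tiling is the picture of a plane partition: in Section \ref{staircase} we give a highest weight module of quantum toroidal $\gl_2$ whose boxes cannot be assembled in $\Z^3$. Our parameterization differs from that of \cite{FrM}, and we do not address their conjecture in its original form.

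\medskip

Several tools are borrowed. Fixing the matrix coefficients by ordering the boxes is the idea of \cite{JM}. The splitting of currents into delta functions is standard, see \cite{Y}. The description of flips by height functions goes back to \cite{T}, \cite{P}. Our check of the Serre relations follows the shuffle algebra point of view, see \cite{N}. The use of heaps in Section \ref{walks} is modeled on \cite{S}, \cite{KR}, and the defect in Lemma \ref{poles only} imitates the grading of quiver Hecke algebras. The main new step is Proposition \ref{graph}, which shows that the absence of multiple poles forces a tiling to exist.

\medskip

The text is arranged as follows. In Section \ref{sec:algebra} we define the algebras and rewrite their relations on a triangular lattice. In Section \ref{sec:tame} we introduce tilings, state the theorems, and prove them. Section \ref{sec:examples} contains examples.

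\section{The quantum toroidal algebra associated to $\gl_n$}\label{sec:algebra}
Fix $n\geq1$ and $\tau_1,\tau_2,\tau_3\in\C^\times$ with $\tau_1\tau_2\tau_3=1$. Put $q_k=\tau_k^2$, $q=\tau_2$, and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,0,-1)$. Throughout, we assume that
\begin{equation}\label{param}
\text{no $q_k$ is a root of unity,}\qquad q_j\ne q_k\ \text{ if }\ j\ne k,\ \epsilon_j\equiv\epsilon_k \bmod n.
\end{equation}
The parameters are called generic if $q_1^aq_2^b\neq1$ for all non-zero $(a,b)\in\Z^2$. We write $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $\delta(z)=\sum_{r\in\Z}z^r$.

\subsection{Generators and relations}
For colors $i,j\in\Z/n\Z$, let
\[
g_{ij}(z,w)=\prod_{k:\ j\equiv i+\epsilon_k}(\tau_k^{-1}z-\tau_kw),\qquad
\bar g_{ij}(z,w)=\prod_{k:\ j\equiv i-\epsilon_k}(\tau_kz-\tau_k^{-1}w).
\]
Let $\mu=(\mu_i^\pm)$ be a collection of integers. The shifted algebra $\E^\mu$ is generated by the coefficients of
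\[
E_i(z)=\sum_{r\in\Z}E_{i,r}z^{-r},\quad F_i(z)=\sum_{r\in\Z}F_{i,r}z^{-r},\quad K_i^\pm(z)=z^{\mu_i^\pm}\sum_{r\geq0}K^\pm_{i,r}z^{\mp r},
\]
and by the inverses of $K^\pm_{i,0}$. The Cartan currents $K^\pm_i(z)$ commute with each other, and
\begin{align}
g_{ij}(z,w)X_i(z)E_j(w)&=\bar g_{ij}(z,w)E_j(w)X_i(z),\qquad X=K^\pm,E,\label{XE}\\
\bar g_{ij}(z,w)X_i(z)F_j(w)&=g_{ij}(z,w)F_j(w)X_i(z),\qquad X=K^\pm,F,\label{XF}\\
[E_i(z),F_j(w)]&=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(z/w)\big(K_i^+(z)-K_i^-(z)\big).\label{EF}
\end{align}
In addition, both $X=E$ and $X=F$ satisfy the Serre relations. For $n\geq2$ they are
\[
\Sym_{z_1,\dots,z_N}\sum_{r=0}^N\frac{(-1)^r}{[r]!\,[N-r]!}\,X_i(z_1)\cdots X_i(z_r)X_{i\pm1}(w)X_i(z_{r+1})\cdots X_i(z_N)=0,
\]
where $N=3$ if $n=2$ and $N=2$ if $n\geq3$. For $n=1$ the relation is
\[
\Sym_{z_1,z_2,z_3}\,z_2z_3^{-1}[X_0(z_1),[X_0(z_2),X_0(z_3)]]=0.
\]

The quantum toroidal algebra $\E$ is the quotient of $\E^0$ by $K^+_{i,0}K^-_{i,0}=1$. For $n=2$ it is the algebra $\E$ of \cite{JM} without the split central element $\sf t$.

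\medskip

Each Serre relation has the form $\sum_{\pi\in\mathfrak S_M}\gamma_\pi X_{i_{\pi(1)}}(z_{\pi(1)})\cdots X_{i_{\pi(M)}}(z_{\pi(M)})=0$, where $M=3$ or $4$, and $z_M=w$ if $n\ge 2$. For $n=1$ the coefficient of the ordering $(a,b,c)$ is
\[
\gamma_{abc}=\frac{z_b}{z_c}-\frac{z_c}{z_b}-\frac{z_a}{z_b}+\frac{z_b}{z_a}=\frac{(z_a+z_c)(z_b^2-z_az_c)}{z_1z_2z_3}.
\]
In all cases, if $\bar\pi$ is the reversed ordering, then $\gamma_{\bar\pi}=\pm\gamma_\pi$ with a sign independent of $\pi$. Let $W_\pi$ be the product over all $s<t$ of $g_{i_si_t}(z_s,z_t)$ if $s$ stands to the left of $t$ in $\pi$, and of $\bar g_{i_si_t}(z_s,z_t)$ otherwise. The following identity is well known. We include a proof.

\begin{lem}\label{identity}
We have $\sum_\pi\gamma_\pi W_\pi=0$.
\end{lem}
\begin{proof}
Let $n\geq2$ and $j=i\pm1$. Group the terms by the set of variables standing to the left of $w$, and use
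\[
\sum_{\sigma\in\mathfrak S_r}\prod_{a<b}\frac{q^{-1}z_{\sigma(a)}-qz_{\sigma(b)}}{z_{\sigma(a)}-z_{\sigma(b)}}=[r]!,
\]
see \cite[III, (1.4)]{M}. By the Vandermonde formula, the sum becomes a constant multiple of $\det\big((Dz^{N-b})(z_a)\big)_{a,b=1}^N$, where
\[
(Df)(z)=\bar g_{ij}(z,w)f(qz)-q^{N-1}g_{ij}(z,w)f(q^{-1}z).
\]
Since $q^{N-1}g_{ij}(q^{-2}z,w)=\bar g_{ij}(z,w)$, the operator $D$ kills the polynomial $g_{ij}(q^{-1}z,w)$ of degree $N-1$. Hence the determinant is zero.

Let $n=1$. Then $g_{00}=g_-+g_+$ and $\bar g_{00}=g_--g_+$, where $g_-=z^3-w^3+\kappa zw(z-w)$ and $g_+=\kappa' zw(z+w)$ for some constants $\kappa,\kappa'$. For a cyclic permutation $(a,b,c)$ of $(1,2,3)$,
\[
W_{abc}+W_{cba}=C-4g_-(z_c,z_a)g_+(z_a,z_b)g_+(z_b,z_c),
\]
where $C$ does not depend on the permutation. The cyclic sum of $\gamma_{abc}$ is zero. So our sum is a multiple of the cyclic sum of $(z_b^3-z_1z_2z_3)g_-(z_c,z_a)$. This vanishes, because so do the cyclic sums of $(z_b^3-z_1z_2z_3)(z_c^3-z_a^3)$ and of $(z_b^2-z_az_c)(z_c-z_a)$.
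\end{proof}

\subsection{Sites and $\ell$-weights}
A site is a pair $x=(i,a)\in\Z/n\Z\times\C^\times$. Define translations of sites by
\[
(i,a)+e_k=(i+\epsilon_k,\ q_k^{-1}a),\qquad k=1,2,3.
\]
Then $e_1+e_2+e_3=0$. By \eqref{param}, each $e_k$ has infinite order, and the seven sites $x$, $x\pm e_k$ are distinct. We draw arrows $x\to x+e_k$. Two sites are adjacent if they are joined by an arrow, and distant if they are neither equal nor adjacent.

A triangle is a cycle $x\to x+e_j\to x+e_j+e_k\to x$ with $j\ne k$. Every arrow is a side of two triangles. The site $x$ is a vertex of six triangles, one for each pair of arrows $x-e_l\to x\to x+e_j$ with $j\neq l$. An orbit of the translations is a triangulated plane or cylinder. It is a plane if the parameters are generic.

For $x=(i,a)$, $y=(j,b)$, write $g(x,y)=g_{ij}(a,b)$ and $\bar g(x,y)=\bar g_{ij}(a,b)$. Then $g(x,y)=0$ if and only if $x\to y$, and $\bar g(x,y)=0$ if and only if $y\to x$. For non-adjacent sites put $B(x,y)=g(x,y)/\bar g(x,y)$. We have
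\[
B(x,y)B(y,x)=1,\qquad B(x,x)=-1.
\]

An $\ell$-weight is a tuple $\phi=(\phi^i(z))_{i\in\Z/n\Z}$ of non-zero rational functions. For $x=(i,a)$, let $P_\phi(x)$ be the order of the pole of $\phi^i$ at $a$, which is negative at a zero, and let
\[
\rho_\phi(x)=\frac1{q-q^{-1}}\Res_{z=a}\phi^i(z)\frac{dz}z.
\]
By poles and zeros of $\phi$ we always mean sites, so the points $0,\infty$ are ignored. We call $\phi$ balanced if all $\phi^i$ are regular at $0,\infty$ and $\phi^i(0)\phi^i(\infty)=1$.

For $y=(j,b)$, define the balanced $\ell$-weight $A_y$ by $A_y^i(z)=\bar g_{ij}(z,b)/g_{ij}(z,b)$. Then $A_y^{-1}$ has simple poles at $y+e_k$, simple zeros at $y-e_k$, and the value $B(x,y)$ at any other site $x$. For a finitely supported integer function $\la$ on sites, put $\phi_\la=\phi\prod_yA_y^{-\la(y)}$. Then
\begin{equation}\label{P}
P_{\phi_\la}=P_\phi+\partial\la,\qquad \partial\la(x)=\sum_{k=1}^3\big(\la(x-e_k)-\la(x+e_k)\big).
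\end{equation}
We denote by $\one_x$, $\one_Y$ the indicator functions of a site and of a set of sites.

\begin{lem}\label{finite}
The map $\la\mapsto\phi_\la$ is injective. For a finite set $Y$, there are only finitely many $\la$ supported in $Y$ such that all poles of $\phi_\la$ are simple.
\end{lem}
\begin{proof}
We have $\partial=-(1-T_1)(1-T_2)(1-T_3)$, where $T_k\la(x)=\la(x-e_k)$. Each factor is injective on finitely supported functions, hence so is $\partial$. In the second statement, $\partial\la$ is supported in a fixed finite set, has sum zero, and is at most $1-P_\phi$. There are finitely many such functions.
\end{proof}

\subsection{Diagonalizable modules}
An $\E^\mu$-module $V$ is diagonalizable if it is the sum of joint eigenspaces of the Cartan currents. It is tame if, moreover, these eigenspaces are one-dimensional. For an $\ell$-weight $\phi$, let $V_\phi$ be the subspace on which $K^+_i(z)$ and $K_i^-(z)$ act by the expansions of $\phi^i(z)$ at $\infty$ and at $0$, respectively.

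\begin{lem}\label{local}
Let $V$ be diagonalizable. Then $V=\bigoplus V_\phi$, the sum over $\ell$-weights with simple poles, and
\begin{equation}\label{currents}
E_i(z)=\sum_a\delta(z/a)E_{(i,a)},\qquad F_i(z)=\sum_a\delta(z/a)F_{(i,a)},
\end{equation}
where the sums are finite on each vector. The operators $E_x,F_x$ satisfy
\begin{gather}
E_xV_\phi\subset V_{\phi A_x},\qquad F_xV_\phi\subset V_{\phi A_x^{-1}},\qquad [E_x,F_y]\big|_{V_\phi}=\delta_{xy}\rho_\phi(x),\label{L1}\\
g(x,y)E_xE_y=\bar g(x,y)E_yE_x,\qquad \bar g(x,y)F_xF_y=g(x,y)F_yF_x.\label{L2}
\end{gather}
Conversely, on any such direct sum, \eqref{currents}--\eqref{L2} imply \eqref{XE}--\eqref{EF}.
\end{lem}
\begin{proof}
Let $v$ be an eigenvector whose eigenvalue is a tuple of series $\phi=(\phi^{i,\pm})$. Let $f(w)\neq0$ be the component of $F_j(w)v$ with eigenvalue $\psi$. By \eqref{XF},
\[
\big(\bar g_{ij}(z,w)\psi^{i,\pm}(z)-g_{ij}(z,w)\phi^{i,\pm}(z)\big)f(w)=0.
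\]
The coefficients of the powers of $z$ in the brackets generate a proper ideal $(h)\subset\C[w^{\pm1}]$. We have $h(a)=0$ if and only if $\psi=\phi A_{(j,a)}^{-1}$, so $h$ has exactly one root $a\in\C^\times$. If it were multiple, $g_{jj}\partial_w\bar g_{jj}-\bar g_{jj}\partial_wg_{jj}$ would vanish at $w=a$ for all $z$, which is false for $z=q_2^{-1}a$. Hence $f(w)$ is $\delta(w/a)$ times a vector. Finitely many $a$ occur, since $F_{j,0}v$ has finitely many components. The same applies to $E_j(w)$.

If a rational function $f$ has only simple poles in $\C^\times$, the difference of its expansions at $\infty$ and $0$ is $\sum_a\delta(z/a)\Res_{z=a}f(z)dz/z$. Conversely, two Laurent series, in $z^{-1}$ and in $z$, which differ by a finite combination of delta functions are the expansions of one such $f$. So the component of \eqref{EF} which preserves the eigenvalue shows that $\phi$ is rational with simple poles. The rest follows by comparing the coefficients of delta functions.
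\end{proof}

\section{Tame modules}\label{sec:tame}
\subsection{Lozenge tilings}
Let $\Omega$ be any set of sites. A tiling of $\Omega$ is a function $m$ from arrows to $\{0,1\}$ with two properties: it vanishes on arrows with both ends outside $\Omega$, and every triangle with a vertex in $\Omega$ has exactly one side with $m=1$. Arrows with $m=1$ are marked, and the others are free. The marked arrows are the short diagonals of lozenges which tile the union of the hexagons centered in $\Omega$.

Let $d_m(x)$ be the number of marked arrows at a site $x$. If an incoming and an outgoing arrow at $x$ are both marked, they must have the same direction $e_k$, and then $d_m(x)=2$. Hence $d_m(x)\leq3$. We call $x\in\Omega$ concave if its three incoming arrows are marked, and convex if its three outgoing arrows are. These are exactly the sites of $\Omega$ with $d_m(x)=3$. The flip at such a site exchanges the two triples and gives a new tiling, see Figure \ref{flip}. We think of it as adding or removing a box at $x$.

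\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.2cm,0cm)},y={(-0.6cm,1.04cm)},>=stealth]
\draw (1,0)--(1,1)--(0,1)--(-1,0)--(-1,-1)--(0,-1)--cycle;
\foreach \a/\b in {1/0,0/1,-1/-1} {\draw[->] (0,0)--(\a,\b);}
\foreach \a/\b in {-1/0,0/-1,1/1} {\draw[->,dashed,shorten >=4pt] (\a,\b)--(0,0);}
\draw[<->] (1.6,0)--(2.4,0);
\begin{scope}[shift={(4,0)}]
\draw (1,0)--(1,1)--(0,1)--(-1,0)--(-1,-1)--(0,-1)--cycle;
\foreach \a/\b in {1/0,0/1,-1/-1} {\draw[->,dashed] (0,0)--(\a,\b);}
\foreach \a/\b in {-1/0,0/-1,1/1} {\draw[->] (\a,\b)--(0,0);}
\end{scope}
\end{tikzpicture}
\caption{A concave site and a convex site. Marked arrows are dashed.}\label{flip}
\end{figure}

Given a finite sequence of flips starting from $m$, let $\la(x)$ be the number of boxes added at $x$ minus the number removed. We call $\la$ a state, and denote the set of states by $S$. The resulting tiling is
\[
m_\la(x\to y)=m(x\to y)+\la(x)-\la(y).
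\]
In particular, the number of marked arrows on a directed cycle does not depend on the state, and
\begin{equation}\label{d}
d_{m_\la}=d_m+\partial\la.
\end{equation}

A free path is a directed path of free arrows. Let $\Omega^+$ be the set of $x\in\Omega$ such that the free paths ending at $x$ lie in $\Omega$ and have bounded length. For $x\in\Omega^+$, let $I(x)$ be the finite set of sites on these paths, including $x$. Define $\Omega^-$ in the same way using the paths starting at $x$. We call $m$ reduced if $\Omega=\Omega^+\cup\Omega^-$.

\begin{lem}\label{states}
A tiling is reduced if and only if every site of $\Omega$ can be flipped in some state. In that case $S$ consists of all integer functions $\la$ with finite support in $\Omega$ such that
\begin{equation}\label{ineq}
\la(y)\leq\la(x)+m(x\to y)\quad\text{for all arrows }x\to y.
\end{equation}
Moreover, $\pm\la(x)>0$ for some $\la\in S$ if and only if $x\in\Omega^\pm$, and $\one_{I(x)}\in S$ for $x\in\Omega^+$.
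\end{lem}
\begin{proof}
A directed cycle through a concave or convex site contains a marked arrow. So each of the two conditions implies that no free cycle meets $\Omega$, and we may assume this.

States clearly satisfy \eqref{ineq}. Conversely, let $\la$ satisfy \eqref{ineq} and let $\la(x)>0$. The free paths ending at $x$ stay in the finite set $\{\la>0\}$ and do not repeat sites. Thus $x\in\Omega^+$. A longest such path starts at a concave site $p$ with $\la(p)>0$. Flip $p$ and replace $\la$ by $\la-\one_p$. Negative values are treated symmetrically, and $\la\in S$ by induction on $\sum_x|\la(x)|$.

Finally, if $x\in\Omega^+$, then $\one_{I(x)}$ satisfies \eqref{ineq}, and similarly for $\Omega^-$. All statements follow.
\end{proof}

\begin{lem}\label{reorder}
The steps of a free path which ends in $\Omega^+$, or starts in $\Omega^-$, can be permuted arbitrarily, and the path stays free. At most two directions occur in it.
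\end{lem}
\begin{proof}
The path lies in $\Omega$. If $x\to x+e_j\to x+e_j+e_k$ is a part of it and $j\neq k$, then $x+e_j+e_k\to x$ is marked. Hence $x\to x+e_k\to x+e_j+e_k$ is free. If all three directions occurred, a permutation would produce a free triangle in $\Omega$.
\end{proof}

Let $y\notin\Omega$. Denote by $N_{\ini}(y)$ the number of arrows from $\Omega$ to $y$, and by $N_{\out}(y)$ the number of arrows from $y$ to $\Omega$. Call $y$ exceptional if $N_{\ini}(y)=N_{\out}(y)=1$ and no directed cycle through these two arrows has exactly one marked arrow. Put
\[
\alpha(y)=\begin{cases}2&\text{if $y$ is exceptional},\\ \max\{N_{\ini}(y),N_{\out}(y)\}&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{alpha}
Let $m$ be reduced and $y\notin\Omega$. Then $\max_{\la\in S}d_{m_\la}(y)=\alpha(y)$. For generic parameters, $y$ is exceptional if and only if its neighbors in $\Omega$ are exactly $y-e_k$ and $y+e_k$ for some $k$.
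\end{lem}
\begin{proof}
Each arrow between $y$ and $\Omega$ is marked in some state, since its other end can be flipped. By \eqref{ineq}, $S$ is closed under pointwise maxima and minima. A suitable maximum marks all arrows from $\Omega$ to $y$, and a suitable minimum marks all arrows from $y$ to $\Omega$. If arrows of both kinds are marked, then $d_{m_\la}(y)=2$. So it remains to consider the case of just two arrows $u\to y\to v$ with $u,v\in\Omega$.

If $y$ is not exceptional, they are never marked together. Let $y$ be exceptional. Replacing $m$ by some $m_\la$, assume that $y\to v$ is marked. If $u\to y$ is free, then $\la(u)>0$ for some state, so $u\in\Omega^+$. We have $v\notin I(u)$, since otherwise we would get a cycle with one marked arrow. Hence both arrows are marked in the state $\one_{I(u)}$.

If the two arrows have different directions, they lie in a triangle, and $y$ is not exceptional. Let the parameters be generic, $u=y-e_k$, $v=y+e_k$, and suppose that $y$ is not exceptional. Assuming again that $y\to v$ is marked, we get $u\in\Omega^+$ and a free path from $v$ to $u$. By genericity, it contains steps of both directions $e_j,e_l$ other than $e_k$. By Lemma \ref{reorder} we can put them first. The new path passes through $v+e_j+e_l=y\notin\Omega$, which contradicts $u\in\Omega^+$.
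\end{proof}

\subsection{The classification of tame modules}
Let $m$ be a tiling of $\Omega$ and let $\Psi$ be an $\ell$-weight. We call $(\Omega,m,\Psi)$ admissible if
\begin{itemize}
\item[(T1)] $m$ is reduced;
\item[(T2)] $P_\Psi(x)=d_m(x)-2$ for all $x\in\Omega$;
\item[(T3)] $P_\Psi(y)\leq d_m(y)-\alpha(y)$ for all $y\notin\Omega$.
\end{itemize}
By \eqref{P} and \eqref{d}, the function $P_{\Psi_\la}-d_{m_\la}$ does not depend on $\la$. So, by Lemma \ref{states}, all triples $(\Omega,m_\la,\Psi_\la)$, $\la\in S$, are then admissible. We call them flip equivalent. By Lemma \ref{alpha},
\begin{equation}\label{corners}
\text{the poles of $\Psi_\la$ are simple and are the concave and convex sites of $m_\la$.}
\end{equation}

Choose any total order on the sites, and put
\[
c_\la(x)=\prod_{\substack{y>x\\ y\text{ distant from }x}}B(x,y)^{\la(y)}.
\]
On the space $V(\Omega,m,\Psi)=\bigoplus_{\la\in S}\C\ket\la$, define currents by \eqref{currents} and
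\begin{equation}\label{action}
\begin{aligned}
K_i^\pm(z)\ket\la&=\Psi^i_\la(z)\ket\la,\\
F_x\ket\la&=c_\la(x)\,\ket{\la+\one_x}&&\text{if $x$ is concave in $m_\la$},\\
E_x\ket\la&=-\rho_{\Psi_\la}(x)\,c_\la(x)^{-1}\ket{\la-\one_x}&&\text{if $x$ is convex in $m_\la$}.
\end{aligned}
\end{equation}
In all other cases $F_x\ket\la$ and $E_x\ket\la$ are zero. The shift $\mu$ is read off from $\Psi$: the function $\Psi^i(z)$ has order $z^{\mu_i^+}$ at $\infty$ and $z^{\mu_i^-}$ at $0$.

\begin{thm}\label{main}
Let $n\geq1$ and assume \eqref{param}.
\begin{enumerate}
\item[(i)] For an admissible triple, formulas \eqref{action} make $V(\Omega,m,\Psi)$ an irreducible tame $\E^\mu$-module. It is an $\E$-module if and only if $\Psi$ is balanced.
\item[(ii)] Every irreducible diagonalizable $\E^\mu$-module is isomorphic to one of these modules. In particular, it is tame.
\item[(iii)] Two of these modules are isomorphic if and only if they have the same $\ell$-weights, and if and only if the triples are flip equivalent.
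\end{enumerate}
\end{thm}

We prove part (i) in Section \ref{existence} and parts (ii), (iii) in Sections \ref{spectrum}--\ref{end}.

\medskip

The set $\Omega$ is usually infinite, but an admissible triple is always a finite amount of data. By a Young diagram we mean a possibly infinite order ideal in $\Z_{\geq0}^2$. It is specified by the finitely many minimal elements of its complement.

\begin{prop}
Let $(\Omega,m,\Psi)$ be admissible. To each pole $p$ of $\Psi$ one can attach three Young diagrams $D_p^{jk}$, $1\le j<k\le3$, as follows. Map $(a,b)\in D_p^{jk}$ to $p+ae_j+be_k$ if $p$ is concave, and to $p-ae_j-be_k$ if $p$ is convex. Then $\Omega^+$ and $\Omega^-$ are the unions of the images for concave and for convex poles, respectively. An arrow is marked if and only if it ends in $\Omega^+$ or starts in $\Omega^-$, and it is not the image of two neighboring cells of a diagram.
\end{prop}
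\begin{proof}
For concave $p$, let $D_p^{jk}$ consist of $(a,b)$ such that there is a free path from $p$ to $\Omega^+$ made of $a$ steps $e_j$ and $b$ steps $e_k$. All sites of such a path are in $\Omega^+$. By Lemma \ref{reorder}, $D_p^{jk}$ is a Young diagram, and its neighboring cells give free arrows. Any free path ending in $\Omega^+$ extends backwards to a concave site, and then uses at most two directions. The case of convex $p$ is symmetric. Finally, a marked arrow $x\to y$ is free in some state $\la$. Then $\la(y)>0$ or $\la(x)<0$, so $y\in\Omega^+$ or $x\in\Omega^-$.
\end{proof}

\medskip

Our second theorem is a criterion which does not mention tilings. A signed $\ell$-weight is an $\ell$-weight with simple poles, each labeled by $+$ or $-$. In an irreducible tame module, we give concave sites the sign $+$ and convex sites the sign $-$. In other words, the sign of $x$ is $+$ when $F_x$ does not kill the eigenvector.

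The expansion of a signed $\ell$-weight at a pole $x$ of sign $\pm$ is the following operation. Multiply by $A_x^{\mp1}$, change the sign of $x$, give the sign $\pm$ to the newly created poles, and keep the signs of the other poles. This is a version of the algorithm of \cite{FM}, run in both directions as in \cite{FrM}.

\begin{thm}\label{algorithm}
A signed $\ell$-weight occurs in an irreducible tame module if and only if no sequence of expansions of it creates a multiple pole. The module is then unique, and its $\ell$-weights are exactly those obtained by sequences of expansions.
\end{thm}

Taking all signs to be $+$, we get a necessary and sufficient condition for an irreducible highest $\ell$-weight module to be tame. Theorem \ref{algorithm} is proved in Section \ref{end}.

\subsection{The proof of existence}\label{existence}
By \eqref{corners}, the sums \eqref{currents} are finite on each $\ket\la$, and the coefficients in \eqref{action} are non-zero. We check \eqref{L1} and \eqref{L2} for two sites $x,y$.

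Let $x=y$. Clearly $E_x^2=F_x^2=0$. A flip at $x$ preserves $c_\la(x)$ and multiplies $\rho_{\Psi_\la}(x)$ by $B(x,x)=-1$. This gives $[E_x,F_x]\ket\la=\rho_{\Psi_\la}(x)\ket\la$ when $x$ is concave or convex. Otherwise both sides vanish by \eqref{corners}.

Let $x\to y$. The products $E_yF_x$, $F_xE_y$, $E_xF_y$, $F_yE_x$ vanish, since they would change $m_\la(x\to y)$ by two. Relations \eqref{L2} say that $F_xF_y=E_yE_x=0$. They hold because $x$ cannot be concave while $y$ is convex: in a triangle $x\to y\to y'\to x$ two sides would be marked.

Let $x,y$ be distant. Then a flip at one site does not affect the arrows at the other. Put $\beta(x,y)=B(x,y)$ if $y>x$, and $\beta(x,y)=1$ otherwise, so that $B(x,y)=\beta(x,y)/\beta(y,x)$. Adding a box at $y$ multiplies the coefficient of $F_x$ by $\beta(x,y)$, and that of $E_x$ by $B(x,y)/\beta(x,y)=\beta(y,x)^{-1}$. Therefore
\[
F_xF_y=B(x,y)F_yF_x,\qquad E_yE_x=B(x,y)E_xE_y,\qquad E_xF_y=F_yE_x.
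\]

\medskip

We turn to the Serre relations. Fix sites $x_s=(i_s,a_s)$, $s=1,\dots,M$, with the colors of a Serre relation, and evaluate $\gamma_\pi,W_\pi$ at $z_s=a_s$. Put $F_\pi=F_{x_{\pi(1)}}\cdots F_{x_{\pi(M)}}$. We need $\sum_\pi\gamma_\pi F_\pi\ket\la=0$. By Lemma \ref{identity}, it is enough to find a vector $u$ such that $F_\pi\ket\la=W_\pi u$ for all $\pi$. If all $F_\pi\ket\la$ vanish, take $u=0$.

Suppose $F_\pi\ket\la\neq0$. Between two additions at one site, boxes must be added at all six neighbors. Since $M\leq4$, the sites $x_s$ are distinct. Next, let $\{j,k,l\}=\{1,2,3\}$ and suppose that a box is added at $x$ and later at $x-e_l$. The arrows $x\to x+e_j$, $x\to x+e_k$ are marked after the first addition and free before the second. So boxes are added at $x+e_j$ and $x+e_k$ in between. Then $M=4$, $n=2$, and the sites are $x,x+e_j,x+e_k,x+e_j+e_k$. There are two of each color among them, whereas the Serre relation has three of one color. This is a contradiction.

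Hence $s$ stands to the right of $t$ in $\pi$ whenever $x_s\to x_t$. The orderings with this property are exactly those with $W_\pi\neq0$. They are the linear extensions of a partial order, so any two are connected by transpositions of consecutive distant sites. By \eqref{L2}, such a transposition preserves $W_\pi^{-1}F_\pi\ket\la$. This is the required vector $u$.

In the same way $E_\pi\ket\la=W_{\bar\pi}u'$ for some $u'$, and we use $\gamma_{\bar\pi}=\pm\gamma_\pi$.

\medskip

The module is tame by Lemma \ref{finite}. Thus a non-zero submodule contains a basis vector and is stable under all $E_x,F_x$. Since the states are connected by flips, it is the whole module. The last claim of Theorem \ref{main}(i) holds because all $A_x$ are balanced. \qed

\subsection{Simplicity of the spectrum}\label{spectrum}
In this section $V$ is an irreducible diagonalizable module. A word is a product of operators $E_x,F_x$. For any non-zero $v\in V_\phi$, the vectors $Uv$, where $U$ is a word, span $V$.

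\begin{lem}\label{poles only}
If $x$ is not a pole of $\phi$, then $E_xV_\phi=F_xV_\phi=0$.
\end{lem}
\begin{proof}
Apply a word to $V_\phi$. To a letter at a site $y$ which acts on the $\ell$-weight $\psi$, assign the number $1-P_\psi(y)$. Call the sum of these numbers the defect of the word. If the word does not vanish on $V_\phi$, all the numbers are non-negative by Lemma \ref{local}.

Replacing $E_yF_{y'}$ by $F_{y'}E_y$ preserves the defect, because $\partial\one_{y'}(y)=-\partial\one_y(y')$. The extra term in \eqref{L1} appears only if $y=y'$ is a pole, and then both deleted letters contribute zero. So on $V_\phi$ any word is a combination of words $F\cdots FE\cdots E$ with the same defect and no new sites. For a finite set $Y$, Lemma \ref{finite} shows that only finitely many words of this shape with sites in $Y$ are non-zero on $V_\phi$. Hence the words with sites in $Y$ which are non-zero on $V_\phi$ have bounded defect.

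Suppose $Lv\neq0$, where $v\in V_\phi$ and $L$ is $E_x$ or $F_x$. Then $v=RLv$, where $R$ is a combination of words taking the $\ell$-weight of $Lv$ to $\phi$. Thus $(RL)^Nv\neq0$ for all $N$. Since $L$ contributes at least $1$, we get non-zero words of defect at least $N$ with sites in a fixed finite set. This is a contradiction.
\end{proof}

It follows that
\begin{equation}\label{adjacent}
E_yF_x=F_xE_y=0\quad\text{if $x,y$ are adjacent}.
\end{equation}
Indeed, if this operator is non-zero on $V_\phi$, then $y$ is a simple pole of both $\phi$ and $\phi A_x^{-1}$, contrary to \eqref{P}.

Call a word closed if for each $x$ it contains $E_x$ and $F_x$ equally often.

\begin{lem}\label{tame}
The module $V$ is tame. If $0\ne v\in V_\phi$ and $x$ is a pole of $\phi$, then exactly one of $E_xv,F_xv$ is non-zero, and accordingly $F_xE_xv\neq0$ or $E_xF_xv\neq0$. If $U$ is a closed word and $Uv\neq0$, then $Uv=cv$, where $c$ depends only on $U$ and $\phi$.
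\end{lem}
\begin{proof}
Say that an eigenvector $v$ is pure at $y$ if $E_yv=0$ or $F_yv=0$. By \eqref{L2} and \eqref{adjacent}, the vectors $E_xv$ and $F_xv$ are pure at $x$ and at all adjacent sites. They are pure at a distant site whenever $v$ is. Any eigenvector fails to be pure at finitely many sites. Applying $F_x$ at such a site gives a non-zero vector with fewer of them. So there is a non-zero eigenvector which is pure at all sites. Words preserve this property, hence every non-zero $V_\phi$ contains such a vector $v$.

If $u\in V_\psi$ is pure at $x$ and $F_xu\neq0$, then $E_xF_xu=\rho_\psi(x)u$. If instead $E_xu\neq0$, then $F_xE_xu=-\rho_\psi(x)u$. In both cases $\rho_\psi(x)\neq0$ by Lemma \ref{poles only}.

Let $U$ be a non-empty closed word with $Uv\neq0$. By interchanging letters $E_x,F_y$ with $x\neq y$, we can bring some $E_x$ next to $F_x$. Indeed, otherwise we could move all $E$ to the right end and then to the left end, and on the way every $E$ would pass every $F$. We cancel this pair by the previous paragraph, and repeat. As a result $Uv=cv$, where $c$ is a product of numbers $\pm\rho_\psi(x)$ determined by $U$ and $\phi$.

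By Lemma \ref{finite}, only closed words preserve the $\ell$-weight. Therefore $V_\phi=\C v$. Finally, at a pole $x$ we have $[E_x,F_x]v\neq0$, so one of $E_xv,F_xv$ is non-zero.
\end{proof}

\subsection{From walks to tilings}\label{walks}
By an expansion graph we mean a non-empty connected graph of the following kind. Each vertex carries an $\ell$-weight $\phi$ with simple poles. From this vertex there is one step for each pole $x$ of $\phi$, and no other steps. The step is labeled $F_x$ or $E_x$, and it leads to a vertex with $\ell$-weight $\phi A_x^{-1}$ or $\phi A_x$, respectively. We require:
\begin{itemize}
\item[(G1)] two consecutive steps at the same site return to the initial vertex;
\item[(G2)] two consecutive steps at distant sites can be interchanged, keeping their labels and the final vertex.
\end{itemize}

Since there are no double poles, \eqref{P} shows that at every vertex
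\begin{equation}\label{star}
\text{if $x\to y$ are both poles, then the steps at them are $E_x$ and $F_y$.}
\end{equation}
Together with (G1), this gives the following rule.
\begin{itemize}
\item[(G3)] Let two consecutive steps be at sites which are not distant. If the first is $F_x$, the second is $E_x$ or some $F_{x+e_k}$. If the first is $E_x$, the second is $F_x$ or some $E_{x-e_k}$.
\end{itemize}

A walk is ascending if it consists of $F$-steps.

\begin{lem}\label{heap}
Let $x_0,\dots,x_r$, $r\geq1$, be the successive sites of an ascending walk.
\begin{enumerate}
\item[(a)] If $x_r=x_0+e_j+e_k$, $j\neq k$, then both $x_0+e_j$ and $x_0+e_k$ occur in the walk.
\item[(b)] If $x_r=x_0$, then all six neighbors of $x_0$ occur in the walk.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We use induction on $r$. Let $l$ be the third index, so that $x_r+e_l=x_0$. Consider the partial order on $\{0,\dots,r\}$ generated by $s\prec t$ for all $s<t$ such that $x_s,x_t$ are not distant. By (G2), every linear extension gives a walk. Any interval of a finite poset is a consecutive block in some linear extension. In particular, (G3) shows that $x_s\to x_t$ whenever $t$ covers $s$.

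We have $0\prec r$. If the interval between them is not the whole set, it gives a shorter walk, and we are done by induction. So assume that it is the whole set. Take a longest chain $0=s_0\prec\dots\prec s_L=r$. Its sites form a directed path. Since $x_r\to x_0$, we have $L\geq2$.

Let $L\geq3$. Consider all sequences $0=s_0<\dots<s_L=r$ whose sites form a directed path. Suppose that two consecutive arrows of such a path have different directions. The part of the walk from $s_a$ to $s_{a+2}$ which they span is shorter than the whole walk. By induction, we can change $s_{a+1}$ so that the two directions are interchanged. Thus the directions can be put in any order. They are not all equal to $e_l$, because $(L+1)e_l\neq0$. Say $e_j$ occurs. Putting it first, we find $x_0+e_j$ in the walk. Putting it last, we find $x_r-e_j=x_0+e_k$.

Let $L=2$. Then $1,\dots,r-1$ are pairwise incomparable, so their sites are distinct, and $x_0\to x_s\to x_r$ for each of them. Since $e_1,e_2,e_3$ are distinct and $3e_l\ne0$, the equation $e_a+e_b=e_j+e_k$ forces $\{a,b\}=\{j,k\}$. Hence $x_s\in\{x_0+e_j,x_0+e_k\}$, and it remains to exclude $r=2$.

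If $r=2$, then $x_0,x_1,x_2$ is a triangle. The step at $x_1$ lowers the order of the pole at $x_0$ by one, and the step at $x_2$ restores it. So $x_0$ is a pole at the end of the walk, and by (G3) the step there is $F_{x_0}$. Now the same argument applies to $x_1,x_2,x_0$, and so on. We get an infinite ascending walk on three sites, which contradicts Lemma \ref{finite}.

(b) We use induction on $r$ again. We may assume that $x_0$ does not occur among $x_1,\dots,x_{r-1}$. Then, by induction, each neighbor of $x_0$ occurs at most once. The site $x_0$ is a simple pole at both ends of the walk. So by \eqref{P} the number $h$ of sites $x_0-e_k$ in the walk equals the number of sites $x_0+e_k$. If $h=0$, we can make the two steps $F_{x_0}$ consecutive, contrary to (G3). By (a), if $x_0-e_l$ occurs, then so do both $x_0+e_j$ with $j\neq l$. Thus $h\geq1$ implies $h\geq2$, which in turn implies $h=3$.
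\end{proof}

Fix a triangle $T$. To a step $\sigma$ at a vertex $x$ of $T$ we assign two sides of $T$. If $\sigma=F_x$, then $\ini(\sigma)$ is the side entering $x$ and $\out(\sigma)$ is the side leaving $x$. If $\sigma=E_x$, the two are interchanged.

\begin{lem}\label{token}
Suppose that the first step $\sigma$ and the last step $\sigma'$ of a walk of length at least two are at vertices of $T$, and no other step is. Then $\out(\sigma)=\ini(\sigma')$.
\end{lem}
\begin{proof}
By (G1)--(G3), an $E$-step and an $F$-step which are consecutive either cancel or can be interchanged. So in the middle part of the walk we may put all $E$-steps before all $F$-steps, or the other way around. The middle steps of the type opposite to $\sigma$ can then be moved in front of $\sigma$ and dropped. Thus we may assume that all middle steps have the same type as $\sigma$.

If $\sigma'$ has the opposite type, move it next to $\sigma$. By (G3), the two steps are at the same site, as required. Let $\sigma=F_x$ and $\sigma'=F_y$. The walk is ascending, and Lemma \ref{heap} rules out both $y=x$ and $y\to x$. Hence $x\to y$, as required. The case of two $E$-steps follows by reversing the walk.
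\end{proof}

\begin{prop}\label{graph}
Let $\Psi$ be the $\ell$-weight of a vertex of an expansion graph. Then there is an admissible triple $(\Omega,m,\Psi)$ such that the $\ell$-weights of the graph are the $\Psi_\la$, $\la\in S$. The steps from a vertex with $\ell$-weight $\Psi_\la$ are $F_x$ for $x$ concave in $m_\la$ and $E_x$ for $x$ convex in $m_\la$.
\end{prop}
\begin{proof}
Let $\Omega$ be the set of sites at which some step occurs. The $\ell$-weight of a vertex $v$ is $\Psi_{\la_v}$ for a unique $\la_v$.

Let $T$ be a triangle meeting $\Omega$. Choose a walk from $v$ whose last step $\sigma$, and no other, is at a vertex of $T$. Put $T_v=\ini(\sigma)$. This side does not depend on the walk: given two walks, apply Lemma \ref{token} to the reverse of one followed by the other. A step outside $T$ does not change $T_v$, and a step $\sigma$ at a vertex of $T$ changes it from $\ini(\sigma)$ to $\out(\sigma)$. So for each side $x\to y$ of $T$, the indicator of the event $T_v=(x\to y)$ differs from $\la_v(x)-\la_v(y)$ by a constant.

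If $x\in\Omega$, this indicator is $1$ right after a step $F_x$. If $y\in\Omega$, it is $1$ right before a step $F_y$. In both cases the constant is the same for the two triangles containing the arrow. If $x,y\notin\Omega$, the indicator is constant, and it is zero at a step at the third vertex. Therefore the sides $T_v$ are the marked arrows of a tiling of $\Omega$. This tiling is $m_{\la_v}$, where $m$ is the tiling at the given vertex.

If there is a step $F_x$ or $E_x$ from $v$, then $x$ is concave or convex in $m_{\la_v}$, respectively. For $x\in\Omega$, the number $P_{\Psi_\la}(x)-d_{m_\la}(x)$ is independent of $\la$, and at such a vertex it equals $1-3$. This proves (T2). It also shows that every concave or convex site of $m_{\la_v}$ is a pole. Thus the steps are exactly the flips, and the $\la_v$ run over $S$.

Now (T1) follows from Lemma \ref{states}. A site $y\notin\Omega$ is never a pole, so $P_\Psi(y)+d_{m_\la}(y)-d_m(y)\leq0$ for all $\la\in S$. By Lemma \ref{alpha}, this is (T3).
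\end{proof}

\subsection{The end of the proofs}\label{end}
\begin{proof}[Proof of Theorem \ref{main}(ii), (iii)]
Let $V$ be irreducible and diagonalizable. By Lemmas \ref{local}, \ref{poles only} and \ref{tame}, its $\ell$-weights and the non-zero actions of $E_x,F_x$ form an expansion graph. Let $(\Omega,m,\Psi)$ be the triple given by Proposition \ref{graph}, let $V'=V(\Omega,m,\Psi)$, and let $0\neq v\in V_\Psi$.

A word kills $v$ if and only if it kills $\ket0\in V'$. By Lemma \ref{tame}, a closed word acts on these two vectors by the same scalar. So the pairs $(Uv,U\ket0)$ span a submodule of $V\oplus V'$ whose $\Psi$-eigenspace is one-dimensional. It is proper and projects onto both irreducible summands. Hence it is the graph of an isomorphism. This proves (ii).

Flip equivalent triples give the same expansion graph, so their modules are isomorphic by the same argument. Isomorphic modules have the same $\ell$-weights. Finally, suppose that two triples give the same $\ell$-weights. After flips, they have the same $\Psi$, and then the same $S$ by Lemma \ref{finite}. The set $S$ determines the rest: $\Omega$ is the union of the supports of the states, and $m(x\to y)=\max_{\la\in S}(\la(y)-\la(x))$, since every arrow is free in some state.
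\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
In $V(\Omega,m,\Psi)$, a flip at $x$ changes the sign of $x$ and does not affect the distant poles. By \eqref{P} and (G3), any pole adjacent to $x$ after the flip is new and has the former sign of $x$. So flips are expansions. With Theorem \ref{main}, this proves everything except existence.

Suppose that no multiple pole is ever created. Consider the graph of all signed $\ell$-weights obtained by expansions, with steps $F_x$ at poles of sign $+$ and $E_x$ at poles of sign $-$. Property \eqref{star} holds, as it uses only the absence of double poles. So the sign of a pole adjacent to another pole is determined by the unsigned $\ell$-weight.

Expand twice at $x$. The $\ell$-weight is restored, and so are the signs of $x$ and of the poles distant from $x$. The signs of the poles adjacent to $x$ are restored by \eqref{star}. This is (G1).

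Next, expansions at distant poles $x,y$ can be made in either order. The resulting $\ell$-weight is the same, and $x,y$ are still its poles, with the same signs in both cases. The signs of the poles adjacent to $x$ or $y$ agree by \eqref{star}, and the remaining signs have not changed. This is (G2). Proposition \ref{graph} and Theorem \ref{main}(i) now give the module.
\end{proof}

\section{Examples of tame modules}\label{sec:examples}
In this section the parameters are generic, and $o$ is the site $(0,1)$.

\subsection{Plane partitions}\label{pp}
Let $J\subset\Z^3$ be a non-empty proper order ideal, and let $\Omega$ be the orbit of $o$. Project a box $b\in\Z^3$ to the site $o+\sum_kb_ke_k$. For $x\in\Omega$, let $b(x)$ be the least box over $x$ which is not in $J$. If $\mathbf e_k$ are the unit vectors, then
\[
b(x+e_k)=b(x)+\mathbf e_k-m(x\to x+e_k)\,(1,1,1)
\]
defines a tiling $m$ of $\Omega$. Its flips add boxes to $J$ or remove boxes from it.

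Let $J$ be the complement of $\Z^3_{\geq0}$. Then $m$ is reduced, $d_m(o)=3$, and $d_m=2$ on the rest of $\Omega$. Hence any $\Psi$ with a single simple pole at $o$ and no zeros in $\Omega$ is admissible. The states are the plane partitions, and for balanced $\Psi$ we recover the Macmahon module of \cite{FJMM}.

The Fock modules and the other modules with a prohibited box are instances of a general fact. Let $(\Omega,m,\Psi)$ be any admissible triple and let $f$ be a tuple of non-zero polynomials. Give the poles of $f\Psi$ the signs they have in $\Psi$. The expansions of $f\Psi$ are the $f\Psi_\la$, where $\la$ is reached without flips at the zeros of $f$. They have simple poles. By Theorem \ref{algorithm}, they are the $\ell$-weights of an irreducible tame module.

\subsection{A closed staircase}\label{staircase}
Write $[a,b]=o+ae_1+be_2$. Let $\Omega$ consist of the nine sites in Figure \ref{ring}, which shows all arrows between them.

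\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.7cm,0cm)},y={(-0.85cm,1.3cm)},>=stealth,every node/.style={font=\small}]
\node (p1) at (0,0) {$[0,0]$}; \node (s1) at (1,0) {$[1,0]$}; \node (t1) at (2,0) {$[2,0]$};
\node (p2) at (3,1) {$[3,1]$}; \node (s2) at (3,2) {$[3,2]$}; \node (t2) at (3,3) {$[3,3]$};
\node (p3) at (2,3) {$[2,3]$}; \node (s3) at (1,2) {$[1,2]$}; \node (t3) at (0,1) {$[0,1]$};
\foreach \a/\b in {p1/s1,s1/t1,p2/t1,p2/s2,s2/t2,p3/t2,p3/s3,s3/t3,p1/t3} {\draw[->] (\a)--(\b);}
\end{tikzpicture}
\caption{A closed staircase.}\label{ring}
\end{figure}

Mark all arrows which enter $\Omega$ from outside. Since $\Omega$ contains no directed cycle, this is a tiling, and $\Omega=\Omega^+$. Condition (T2) asks for simple poles at the three sources $[0,0]$, $[3,1]$, $[2,3]$, for simple zeros at the three sinks $[2,0]$, $[3,3]$, $[0,1]$, and for $P_\Psi=0$ at the other three sites.

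For $y\notin\Omega$ we have $d_m(y)=N_{\out}(y)$, and there are no exceptional sites. The inequality $N_{\ini}(y)>N_{\out}(y)$ holds only at $[-1,-1]$, $[4,1]$, $[2,4]$, where the difference is $1$. So (T3) asks for zeros at these three sites and for no poles outside $\Omega$.

By \eqref{ineq}, the states are the order ideals of the poset in Figure \ref{ring}. Counting them by the number of sources they contain, we get a module of a shifted algebra of dimension $1+6+18+27=52$.

To remove the shift, add the tilings of Section \ref{pp} in other orbits. For $n=2$, take
\begin{align*}
\Psi^0(z)&=c_0\,\frac{(z-q_1^{-2})(z-q_2^{-1})(z-q_1^{-4}q_2^{-1})(z-q_1^{-2}q_2^{-4})}{(z-1)(z-q_1^{-2}q_2^{-3})(z-u_1)(z-u_2)},\\
\Psi^1(z)&=c_1\,\frac{(z-q_1^{-3}q_2^{-3})(z-q_1q_2)}{(z-q_1^{-3}q_2^{-1})(z-u_3)}.
\end{align*}
Here $1,u_1,u_2,u_3\in\C^\times$ are distinct modulo $q_1^\Z q_2^\Z$, and $c_0,c_1$ make $\Psi$ balanced. By Theorem \ref{main}, the irreducible $\E$-module of highest $\ell$-weight $\Psi$ is tame. A basis vector is labeled by one of the $52$ ideals and three plane partitions.

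Going around the staircase, one follows six arrows forwards and three backwards. Hence the nine boxes cannot be placed in $\Z^3$ so that each arrow raises one coordinate by $1$, in contrast with the alignment assumption (A5) of \cite{JM}.

\begin{thebibliography}{FFJMM}

\bibitem[BMRT]{BMRT} M. Bershtein, E. Mukhin, L. Rybnikov, and A. Trufanov, {\it Athinization of irreducible $\widehat{\gl}_n$-modules with dominant highest weights}, arXiv:2607.07653.

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, {\it Quantum continuous $\gl_\infty$: tensor products of Fock modules and $W_n$-characters}, Kyoto J. Math. {\bf 51} (2011), 365--392.

\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin, {\it Representations of quantum toroidal $\gl_n$}, J. Algebra {\bf 380} (2013), 78--108.

\bibitem[FrM]{FrM} M. Freitas and E. Mukhin, {\it Thin modules for quantum toroidal $\gl_n$}, arXiv:2611.41233.

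\bibitem[FM]{FM} E. Frenkel and E. Mukhin, {\it Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. {\bf 216} (2001), 23--57.

\bibitem[GLY]{GLY} D. Galakhov, W. Li, and M. Yamazaki, {\it Shifted quiver Yangians and representations from BPS crystals}, arXiv:2106.01230.

\bibitem[JM]{JM} M. Jimbo and E. Mukhin, {\it Combinatorial bases in quantum toroidal $\gl_2$ modules}, arXiv:2403.16705.

\bibitem[KR]{KR} A. Kleshchev and A. Ram, {\it Homogeneous representations of Khovanov--Lauda algebras}, J. Eur. Math. Soc. {\bf 12} (2010), 1293--1306.

\bibitem[M]{M} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NT]{NT} M. Nazarov and V. Tarasov, {\it Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. {\bf 496} (1998), 181--212.

\bibitem[N]{N} A. Negu\c t, {\it Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.

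\bibitem[NW]{NW} G. Noshita and A. Watanabe, {\it Shifted quiver quantum toroidal algebra and subcrystal representations}, arXiv:2109.02045.

\bibitem[P]{P} J. Propp, {\it Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem[S]{S} J. Stembridge, {\it Minuscule elements of Weyl groups}, J. Algebra {\bf 235} (2001), 722--743.

\bibitem[T]{T} W. Thurston, {\it Conway's tiling groups}, Amer. Math. Monthly {\bf 97} (1990), 757--773.

\bibitem[Y]{Y} C. Young, {\it Quantum loop algebras and $\ell$-root operators}, arXiv:1206.6657.

\end{thebibliography}
\end{document}
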